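\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\underline{n}}
\newcommand{\simplex}{\triangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\med}{med}

\title[Sections, medians and prodsimplicial-neighborly polytopes]
{Sections, Medians and\\ Prodsimplicial-Neighborly Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Matschke, Pfeifle \& Pilaud proved that $2k+r+1$ is the least dimension
  to which a combinatorial product of $r$ sufficiently large simplices
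  can be projected without changing its $k$-skeleton. We give short
  proofs of both halves of this theorem.

  For the upper bound, we cut a single cyclic polytope with an affine
  subspace. For the lower bound, we apply the Borsuk--Ulam Theorem once,
  to medians of the linear forms that define the facets. The second
  argument also extends the range of parameters in which the theorem
  holds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions}

Fix integers $k\ge0$ and $r\ge1$, and a tuple $\nn:=(n_1,\dots,n_r)$ of
positive integers with sum~$n$. Write $[r]:=\{1,\dots,r\}$, and let
$\simplex_{\nn}:=\simplex_{n_1}\times\dots\times\simplex_{n_r}$ be the
product of simplices of dimensions $n_1,\dots,n_r$.

Label the vertices of $\simplex_{n_i}$ by a set $I_i$ with $n_i+1$
elements, and put $I:=I_1\uplus\dots\uplus I_r$. Call a set $A\subset I$
\emph{mixed} if it meets every~$I_i$. The poset of non-empty faces
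of~$\simplex_{\nn}$ is then the poset of mixed sets, and the face
labeled by~$A$ has dimension~$|A|-r$.

\begin{definition}[\cite{MPP}]
  A polytope $Q$ is \emph{$(k,\nn)$-PPSN}
  (projected-prodsimplicial-neighborly) if $Q=\pi(P)$, where $\pi$ is an
  affine map, $P$ is combinatorially equivalent to~$\simplex_{\nn}$, and
  the $k$-skeleta of $P$ and~$Q$ are combinatorially equivalent. The
  least dimension of such a polytope~$Q$ is
  written~$\delta_{pr}(k,\nn)$.
\end{definition}

\subsection{Outline and main results}

Our purpose is to give a simpler proof of the main theorem of Matschke,
Pfeifle \& Pilaud.

\begin{theorem}[{\cite[Theorem~1.4]{MPP}}]\label{theo:main}
  If $n_i\ge2$ for all~$i$, and
  $0\le k\le\sum_{i\in[r]}\left\lfloor\frac{n_i-2}{2}\right\rfloor$, then
  \[
    \delta_{pr}(k,\nn)\ =\ 2k+r+1.
  \]
\end{theorem}

Besides basic facts on faces of polytopes~\cite{Zie95}, the proof assumes
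only the Borsuk--Ulam Theorem. Section~\ref{sec:faces} restates the
condition on skeleta as a condition on single faces. The two inequalities
are then proved independently.

\medskip\noindent\textbf{Construction.}
In Section~\ref{sec:construction}, we start from a cyclic polytope
in~$\R^{2k+2r}$ whose vertices form $r$~clusters $I_1,\dots,I_r$. Any
$k+r$ of these vertices span a face. We cut it with a subspace of
codimension $r-1$ that meets the convex hulls of the mixed sets and of no
others. The section is $(k,\nn)$-PPSN, so that
$\delta_{pr}(k,\nn)\le 2k+r+1$ for all $k$ and~$\nn$
(Theorem~\ref{theo:upper}).

\medskip\noindent\textbf{Obstruction.}
In Section~\ref{sec:obstruction}, we consider a projection to dimension
at most $2k+r$. Using medians, we find a vector in its kernel that points
outwards at only few facets of~$P$. Starting from a suitable $k$-face,
one can move along this vector without leaving~$P$, and so this face is
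lost in the projection (Theorem~\ref{theo:lower}).

\medskip
Section~\ref{sec:complements} is not needed for
Theorem~\ref{theo:main}. It shows that the same formula holds whenever
all $n_i\ge2$ and $2k<\sum(n_i-2)$, gives a short proof for the Minkowski
sums constructed in~\cite{MPP}, and compares our arguments with earlier
ones.

\begin{remark}
  The obstruction in~\cite{MPP} follows a method of Sanyal~\cite{San},
  which R\"orig \& Sanyal~\cite{RS} applied independently to products of
  identical simplices. It rests on Sarkaria's embeddability criterion.
  Our median argument is instead a form of the Ham Sandwich Theorem. The
  idea of applying that theorem to a Gale transform appears in work of
  Sober\'on~\cite[Section~5]{Sob}, and Frick, Murray, Simon \&
  Stemmler~\cite{FMSS} showed that the linear case of Sarkaria's
  criterion is Gale dual to Dol'nikov's generalization of the Ham
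  Sandwich Theorem.
\end{remark}

\section{Preserved faces}\label{sec:faces}

Let $Q=\pi(P)$ be an affine image of a polytope~$P$. For any face $G$
of~$Q$, the \emph{preimage} $G^*:=P\cap\pi^{-1}(G)$ is a face of~$P$ with
$\pi(G^*)=G$. In particular, $G\subset H$ if and only if
$G^*\subset H^*$, and $\dim G\le\dim G^*$. A face $F$ of~$P$ is a
preimage precisely when some affine function of~$\pi(x)$ is zero for
$x\in F$ and positive for $x\in P\smallsetminus F$.

The following lemma is essentially \cite[Lemma~2.5]{RS}. We include a
proof along the same lines.

\begin{lemma}\label{lem:faces}
  The $k$-skeleta of $P$ and $Q$ are combinatorially equivalent if and
  only if every face of~$P$ of dimension at most~$k$ is a preimage. In
  this case, $G\mapsto G^*$ is a dimension-preserving isomorphism between
  the $k$-skeleta.
\end{lemma}

\begin{proof}
  Assume that all faces of~$P$ of dimension at most~$k$ are preimages. If
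  $\dim G^*\le k$, then every face of~$G^*$ is the preimage of a face
  of~$G$, so $G$ and~$G^*$ have the same face lattice and the same
  dimension. If $\dim G^*>k$, then $G^*$ properly contains a
  $k$-face~$H^*$, so $\dim G>\dim H=k$. Thus $G\mapsto G^*$ is the claimed
  isomorphism.

  Conversely, assume that the $k$-skeleta are equivalent, and use
  induction on~$k$. The preimages of the vertices of~$Q$ are disjoint
  non-empty faces, and there are as many of them as $P$ has vertices.
  Hence they are the vertices of~$P$, which settles $k=0$. For $k\ge1$,
  let $G$ be a $k$-face of~$Q$. By induction and the first paragraph, $G$
  and~$G^*$ have isomorphic $(k-1)$-skeleta. So each $(k-2)$-face
  of~$G^*$ (the empty face if $k=1$) lies in exactly two $(k-1)$-faces
  of~$G^*$. In a polytope of dimension greater than~$k$ it would lie in
  at least three, so $\dim G^*=k$. Since $P$ and~$Q$ have equally many
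  $k$-faces, every $k$-face of~$P$ is obtained in this way.
\end{proof}

\section{Construction from a section of a cyclic polytope}
\label{sec:construction}

\subsection{A perturbed product of simplices}

Consider the Lagrange polynomials
$L_i(t):=\prod_{j\in[r]\smallsetminus\{i\}}\frac{t-j}{i-j}$, for
$i\in[r]$. They form a basis of the polynomials of degree less than~$r$,
their sum is~$1$, and the curve $\gamma:=(L_1,\dots,L_r)$ passes through
the $i$-th unit vector of~$\R^r$ at $t=i$. We take for $I_1,\dots,I_r$
disjoint sets of real numbers, with the $n_i+1$ elements of~$I_i$ so
close to~$i$ that
\begin{enumerate}
\item[(a)] $L_i(a)<1/r$ for all $i\in[r]$ and $a\in I\smallsetminus I_i$;
\item[(b)] for every $(a_1,\dots,a_r)\in I_1\times\dots\times I_r$, the
  vector $\one:=(1,\dots,1)$ is a linear combination of
  $\gamma(a_1),\dots,\gamma(a_r)$ with strictly positive coefficients.
\end{enumerate}
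This is possible because the numbers in~(a) are close to~$0$, and the
matrix formed by the vectors $\gamma(a_i)$ in~(b) is close to the
identity. Define
\[
  P\ :=\ \Big\{x\in\R^I_{\ge0}\ \Big|\ \sum_{a\in I}x_a\gamma(a)=\one\Big\}.
\]

\begin{lemma}\label{lem:product}
  The set $P$ is a polytope combinatorially equivalent
  to~$\simplex_{\nn}$. The face labeled by a mixed set~$A$ is
  $F_A:=\{x\in P\mid\supp x\subset A\}$.
\end{lemma}

\begin{proof}
  Adding the $r$ equations gives $\sum x_a=r$, so $P$ is a polytope. As
  for any affine section of an orthant, $A\mapsto F_A$ is an isomorphism
  from the poset of supports of points of~$P$ to the poset of non-empty
  faces of~$P$. It remains to see that the supports are the mixed sets.

  If the support of $x\in P$ missed~$I_i$, then~(a) would give
  $1=\sum x_aL_i(a)<\frac1r\sum x_a=1$. Conversely, a mixed set~$A$ is a
  union of sets $\{a_1,\dots,a_r\}$ with $a_i\in I_i$. By~(b), each of
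  these is the support of a point of~$P$, and the average of those points
  has support~$A$.
\end{proof}

\subsection{The projection}

For $j\ge0$, let $s_j(x):=\sum_{a\in I}x_aa^j$. When $j<r$, the monomial
$t^j$ is a linear combination of the~$L_i$, so $s_j$ is constant on~$P$.
We project by
\[
  \pi\ :=\ (s_r,s_{r+1},\dots,s_{2k+2r})\colon\ \R^I\longrightarrow\R^{2k+r+1}.
\]

\begin{theorem}\label{theo:upper}
  For all $k$ and~$\nn$, the polytope $\pi(P)$ is $(k,\nn)$-PPSN. Hence
  \[
    \delta_{pr}(k,\nn)\ \le\ 2k+r+1.
  \]
\end{theorem}

\begin{proof}
  Let $F_A$ be a face of dimension at most~$k$, so that $|A|\le k+r$.
  Write
  \[
    f(t)\ :=\ \prod_{a\in A}(t-a)^2\ =\ \sum_{j=0}^{2k+2r}c_jt^j.
  \]
  The function $\sum_{a\in I}x_af(a)=\sum_jc_js_j(x)$ is zero on~$F_A$ and
  positive on $P\smallsetminus F_A$. On~$P$ it is an affine function
  of~$\pi(x)$, because $s_0,\dots,s_{r-1}$ are constant there. Thus $F_A$
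  is a preimage, and Lemma~\ref{lem:faces} applies.
\end{proof}

Up to a dilation by the factor~$r$, the polytope $\pi(P)$ is obtained
from the cyclic polytope with vertices $(a,a^2,\dots,a^{2k+2r})$,
$a\in I$, by fixing the first $r-1$ coordinates.

\section{Topological obstruction from medians}\label{sec:obstruction}

Now let $Q=\pi(P)$ be an arbitrary $(k,\nn)$-PPSN polytope, of
dimension~$d$. Choosing coordinates in the affine hulls, we may assume
that $P\subset\R^n$ and that $\pi\colon\R^n\to\R^d$ is linear. Let $F_A$
denote the face of~$P$ labeled by the mixed set~$A$. For $a\in I$, let
$h_a(x)\le b_a$ be the inequality of the
facet~$F_{I\smallsetminus\{a\}}$, where $h_a$ is a linear form. For
$z\in\R^n$, put
\[
  z^+\ :=\ \{a\in I\mid h_a(z)>0\}.
\]

\subsection{Vectors in the kernel}

We first record an instance of the easy direction of Ziegler's Projection
Lemma~\cite{Zie04}.

\begin{lemma}\label{lem:kernel}
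  If $z\ne0$ and $\pi(z)=0$, then no mixed set with at most $k+r$
  elements contains~$z^+$.
\end{lemma}

\begin{proof}
  Suppose that $A$ is such a set, and let $x$ be a relative interior
  point of~$F_A$. Then $h_a(x)<b_a$ for $a\in A$, while $h_a(z)\le0$ for
  $a\notin A$. So for small $\varepsilon>0$, the point $x+\varepsilon z$
  lies in~$P$, and it has the same image as~$x$. By
  Lemma~\ref{lem:faces}, $F_A$ is a preimage and
  $\dim\pi(F_A)=\dim F_A$. The first property gives
  $x+\varepsilon z\in F_A$, which contradicts the second.
\end{proof}

\subsection{The lower bound}

A function $g$ is \emph{odd} if $g(-z)=-g(z)$ for all~$z$. We use the
Borsuk--Ulam Theorem in the following form~\cite[Theorem~2.1.1]{Mat}:
\emph{any family of at most $n-1$ continuous odd functions $\R^n\to\R$ has
a common zero on the unit sphere}.

For a set $J\subset I$ of odd size, let $\med_J(z)$ be the median of the
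numbers $h_a(z)$, $a\in J$. This is a continuous odd function of~$z$, and
$\med_J(z)\le0$ implies $|z^+\cap J|\le(|J|-1)/2$.

\begin{theorem}\label{theo:lower}
  If $n_i\ge2$ for all~$i$, and
  $0\le k\le\sum_{i\in[r]}\left\lfloor\frac{n_i-2}{2}\right\rfloor$, then
  \[
    \delta_{pr}(k,\nn)\ \ge\ 2k+r+1.
  \]
\end{theorem}

\begin{proof}
  Write $k=k_1+\dots+k_r$ with integers $0\le k_i\le\frac{n_i-2}{2}$.
  Choose $J_i\subset I_i$ with $|J_i|=2k_i+3$, and let $J:=\bigcup J_i$.
  Consider the following continuous odd functions on~$\R^n$:
  \begin{enumerate}
  \item the $d$ coordinates of~$\pi$;
  \item the $n-2k-2r$ forms $h_a$ with $a\in I\smallsetminus J$;
  \item the $r-1$ medians $\med_{J_1},\dots,\med_{J_{r-1}}$.
  \end{enumerate}
  If $d\le2k+r$, there are at most $n-1$ of them, so they have a common
  zero $z\ne0$. Replacing $z$ by~$-z$ if necessary, we also have
  $\med_{J_r}(z)\le0$. Then $z^+$ has at most $k_i+1$ elements in
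  each~$I_i$. It therefore lies in a mixed set with $\sum(k_i+1)=k+r$
  elements, contradicting Lemma~\ref{lem:kernel}.
\end{proof}

Theorems~\ref{theo:upper} and~\ref{theo:lower} together prove
Theorem~\ref{theo:main}.

\section{Complements}\label{sec:complements}

\subsection{A wider range of parameters}

Taking medians of triples gives a lower bound for all $k$ and~$\nn$. Let
$\rho$ be the number of indices~$i$ with $n_i\ge2$.

\begin{proposition}\label{prop:triples}
  For every integer $0\le q\le\rho$, we have
  $\delta_{pr}(k,\nn)\ge\min\{2k+q+1,\ n-q\}$.
\end{proposition}

\begin{proof}
  Keep the notation of Section~\ref{sec:obstruction}. Choose sets
  $T_i\subset I_i$, of which $q$ are triples and the other $r-q$ are
  singletons. Among the $n-2q$ remaining elements of~$I$, choose a set
  $U$ of size $u:=\min\{2k+1,n-2q\}$. We must show that $d\ge q+u$.

  Otherwise, the $d$ coordinates of~$\pi$, the $q$ medians of the
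  triples, and the $n-2q-u$ forms $h_a$ with $a\notin U\cup\bigcup T_i$
  have a common zero $z\ne0$. Since $z^+$ and $(-z)^+$ are disjoint, we
  may assume that $|z^+\cap U|\le k$. Moreover, $|z^+\cap T_i|\le1$ for
  all~$i$. Adding to $z^+\cap U$ one suitable element of each~$T_i$ gives
  a mixed set of size at most $k+r$ that contains~$z^+$. This contradicts
  Lemma~\ref{lem:kernel}.
\end{proof}

The cases $q=\rho$ and $q=0$, together with Theorem~\ref{theo:lower},
contain both parts of \cite[Corollary~4.13]{MPP}, in which segments are
allowed as factors. The case $q=r$ and Theorem~\ref{theo:upper} give:

\begin{corollary}
  If $n_i\ge2$ for all~$i$, and $0\le2k<\sum_{i\in[r]}(n_i-2)$, then
  $\delta_{pr}(k,\nn)=2k+r+1$.
\end{corollary}

This goes beyond Theorem~\ref{theo:main} as soon as three of the $n_i$
are odd. For instance, $\delta_{pr}(1,(3,3,3))=6$, whereas the lower
bound of \cite[Theorem~4.12]{MPP} is~$5$.

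\subsection{Minkowski sums}

Section~\ref{sec:construction} uses the freedom, granted by the
definition, to perturb~$\simplex_{\nn}$ before projecting it. The
examples of \cite[Theorem~2.6]{MPP} are Minkowski sums, that is, images
of~$\simplex_{\nn}$ itself, and they are obtained there for tightly
clustered sets~$I_i$. Rolle's Theorem shows that separated sets are
enough.

\begin{proposition}
  If $I_1,\dots,I_r\subset\R$ lie in pairwise disjoint intervals
  $K_1,\dots,K_r$, and $|I_i|=n_i+1$, then the convex hull of the points
  \[
    \Big(a_1,\dots,a_r,\sum_{i\in[r]}a_i^2,\dots,\sum_{i\in[r]}a_i^{2k+2}\Big),
    \qquad(a_1,\dots,a_r)\in I_1\times\dots\times I_r,
  \]
  is $(k,\nn)$-PPSN.
\end{proposition}

\begin{proof}
  This polytope is an affine image of~$\simplex_{\nn}$. Let $A$ be a
  mixed set of size $j+r$ with $j\le k$, and put $A_i:=A\cap I_i$. We
  look for a polynomial $f$ in the span of $t^2,\dots,t^{2j+2}$ and
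  affine functions~$\ell_i$ such that $g_i:=f+\ell_i$ is zero on~$A_i$
  and positive on $K_i\smallsetminus A_i$. The function $\sum g_i(a_i)$
  then shows that $F_A$ is a preimage, and Lemma~\ref{lem:faces} applies.

  The conditions $g_i(a)=g_i'(a)=0$, for $i\in[r]$ and $a\in A_i$, are
  $2j+2r$ homogeneous linear equations in $2j+2r+1$ unknowns. Take a
  non-zero solution. Then $f\ne0$, since an affine function with a double
  zero vanishes, and we may assume that $f$ is monic. By Rolle's Theorem,
  $f''=g_i''$ has at least $2|A_i|-2$ distinct zeros strictly between
  $\min A_i$ and $\max A_i$. This makes $2j\ge\deg f''$ zeros in total, so
  they are simple and there are no others. An even number of them lie to
  the right of $\max A_i$, whence $g_i''(\max A_i)>0$.

  Write $g_i(t)=p_i(t)\prod_{a\in A_i}(t-a)^2$. We have just seen that
  $p_i(\max A_i)>0$. If $p_i$ had a zero in~$K_i$, then $g_i$ would have
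  at least $2|A_i|+1$ zeros there, counted with multiplicity, and $f''$
  would have at least $2|A_i|-1$, which is one too many. Hence $p_i>0$
  on~$K_i$.
\end{proof}

\subsection{Comparison with earlier proofs}

The squared polynomial in Theorem~\ref{theo:upper} is the classical
certificate that cyclic polytopes are neighborly. Applied to Minkowski
sums as in Fukuda \& Weibel~\cite{FW} and \cite[Proposition~2.5]{MPP}, it
yields dimension $2k+2r$. Matschke, Pfeifle \& Pilaud gain the last $r-1$
dimensions by solving a linear system for each face, degenerating it, and
proving positivity in the limit. Karavelas \& Tzanaki~\cite{KT} construct
Minkowski sums with many low-dimensional faces from perturbed and
rescaled moment curves. Here the classical certificate suffices, and the
$r-1$ dimensions are the codimension of the section. Our section is
modeled on the Cayley trick~\cite{HRS}, with a cyclic polytope in place
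of a Cayley polytope. For $r=2$, Lemma~\ref{lem:product} is the familiar
fact that a generic hyperplane cuts a simplex in a combinatorial product
of two simplices; see for example~\cite[Section~1]{CPS}, where it is
applied to sections of simplicial polytopes.

For the lower bound, the proofs in~\cite{San,RS,MPP} pass to a Gale dual
polytope, embed a simplicial complex in its boundary, determine the
minimal non-faces, color their Kneser graph, and invoke Sarkaria's
criterion, which is itself derived from the Borsuk--Ulam Theorem. We have
kept the decomposition $k=\sum k_i$ from \cite[Theorem~4.9]{MPP}. The
other steps are replaced by the count of odd functions in the proof of
Theorem~\ref{theo:lower}, which requires no general position assumption.

\end{document}
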